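\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\F}{\mathbb F}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\p}[1]{\mathbb P\left(#1\right)}
\newcommand{\sP}{\#\mathrm P}

\begin{document}

\title{Average-case hardness of the Tutte polynomial on random planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Tutte polynomial is as hard to compute for a uniformly random planar graph as for an arbitrary graph. If circuits of polynomial size compute it on an inverse polynomial fraction of the labelled planar graphs with $n$ vertices, then every function in $\sP$ has circuits of polynomial size. We first show that small subgraphs attached along the edges of a random planar graph simulate independent, nearly uniform edge weights in a finite field. List decoding then lets us choose the weights on a sparse random set of edges. We next show that these few weights suffice to read off the flow polynomial of any small cubic planar graph, as the leading term of a correlation along a locally shortest subdivision of that graph.
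\end{abstract}

\maketitle

\section{Introduction}

The worst-case complexity of the Tutte polynomial is well understood. Jaeger, Vertigan and Welsh \cite{JVW} proved that evaluating it is $\sP$-hard away from one curve and finitely many points, and Vertigan \cite{Ve} proved the same for planar graphs, with one more exceptional curve. Such theorems say nothing about typical inputs. For example, counting proper $3$-colourings of planar graphs is $\sP$-hard, but almost every planar graph contains $K_4$ \cite{MSW}, so the answer is almost always zero.

Here we show that the polynomial as a whole remains hard on typical planar graphs. We begin with a consequence of the main theorem. Let $\cP_n$ be the set of simple planar graphs with vertex set $[n]=\{1,\dots,n\}$, and let $\cC_n$ be the set of connected ones. The Tutte polynomial of a graph $G$ is
\[
T_G(\xi,\eta)=\sum_{I\subset E(G)}(\xi-1)^{\operatorname{rk}(G)-\operatorname{rk}(I)}(\eta-1)^{\nu(I)},
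\]
where $\operatorname{rk}(I)$ is the size of a largest forest in $I$ and $\nu(I)=|I|-\operatorname{rk}(I)$. To compute $T_G$ means to list its coefficients.

\begin{theorem}\label{thm:alg}
Fix $A>0$ and let $\mathbf G_n$ be uniform on $\cP_n$. Suppose that some randomized polynomial-time algorithm, given $\mathbf G_n$, outputs $T_{\mathbf G_n}$ with probability at least $n^{-A}$ for all large $n$. Then the polynomial hierarchy collapses to its second level.
\end{theorem}

For Boolean circuits, the average case and the worst case are equivalent.

\begin{theorem}\label{thm:equiv}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] For some $A>0$, circuits of polynomial size compute $T_G$ for at least $n^{-A}|\cP_n|$ graphs $G\in\cP_n$, for all large $n$.
\item[(ii)] Circuits of polynomial size compute $T_G$ for all graphs $G$, planar or not.
\item[(iii)] Every function in $\sP$ has circuits of polynomial size.
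\end{enumerate}
\end{theorem}

Reductions from the worst case to the average case for counting problems go back to Beaver and Feigenbaum \cite{BF} and Lipton \cite{Li}. Cai, Pavan and Sivakumar \cite{CPS} showed that the permanent over a large finite field is hard on any inverse polynomial fraction of matrices. Average-case hardness is also known for the Sherrington--Kirkpatrick partition function \cite{GK} and, closest to our setting, for random tensor networks on the square grid \cite{HHEG}. In these results the graph is fixed, and the weights are independent and have a large range. For unweighted inputs, Goldreich and Rothblum \cite{GR} and Boix-Adser\`a, Brennan and Bresler \cite{BBB} gave reductions for counting cliques of fixed size, the latter in Erd\H os--R\'enyi graphs. A uniform planar graph has neither weights nor independent edges, and we know of no earlier hardness result for this distribution.

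Both theorems come from the following reduction at a single input size. Let $\cH_k$ be the set of $2$-connected simple cubic planar graphs with vertex set $[j]$ for some $j\le k$, and let
\[
\Fl_H(u)=\sum_{I\subset E(H)}(-1)^{|E(H)\setminus I|}u^{\nu(I)}
\]
be the flow polynomial of $H$.

\begin{theorem}\label{thm:main}
There is $c_0>0$ such that for every $A>0$ there is $C$ for which the following holds when $n$ is large. If a circuit of size $s$ computes $T_G$ for at least $n^{-A}|\cP_n|$ graphs $G\in\cP_n$, then a circuit of size at most $n^Cs$ computes $\Fl_H$ for all $H\in\cH_k$, where $k=\lfloor n^{c_0}\rfloor$.
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The theorems apply equally to any subset of $\cP_n$ of inverse polynomial density, such as $\cC_n$.
\item The reduction is non-uniform, which is why it is stated for circuits. It also uses both variables of $T_G$. We make no claim about specializations such as the chromatic polynomial.
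\item We have not tried to optimize any exponent.
\end{enumerate}

The proof rests on a decomposition of planar graphs, which we describe next. We write $|G|$ and $\|G\|$ for the numbers of vertices and edges of $G$, $\tw(G)$ for its treewidth, and $d$ for graph distance.

\subsection{Cores and decorations}\label{sec:cores}

Call a graph \emph{indecomposable} if it is connected and no clique with at most two vertices separates it. An \emph{atom} of $G$ is a maximal indecomposable induced subgraph. If we split $G$ repeatedly along separating cliques with at most two vertices, as in \cite{Ta}, then each atom stays on one side of each split, and so is one of the final pieces. Induction on the number of splits gives the following.

\begin{fact}\label{fact:atoms}
The treewidth of $G$ is the largest treewidth of an atom. If $K$ is an atom, then the neighbours in $K$ of any component of $G-V(K)$ form a clique. Consequently, if $Z$ is a connected subgraph of $G$ which meets $K$, then $V(Z)\cap V(K)$ induces a connected subgraph of $K$.
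\end{fact}

The \emph{core} of $G\in\cP_n$ is its atom $K$ of largest treewidth, with ties broken by the lexicographic order on vertex sets. A \emph{network} is a graph with an ordered pair of distinguished vertices, its \emph{poles}; its other vertices are \emph{inner}. A \emph{decoration} of an edge $st$ of $K$, where $s<t$, is a component of $G-V(K)$ with neighbourhood $\{s,t\}$, together with its edges to $s$ and $t$. It is a network with poles $s,t$. Its \emph{type} is obtained by relabelling the inner vertices $1,2,\dots$ in increasing order.

We use one family of decorations throughout. For $S\ge2$, view each graph in $\cC_S$ as a network whose poles are the ends of the lexicographically first edge of its core. An \emph{$S$-gadget} is the series composition of
\[
\text{an edge},\quad G_1,\quad\text{an edge},\quad G_2,\quad\text{an edge},
\]
where $G_1,G_2\in\cC_S$ are placed, preserving order, on complementary $S$-subsets of $[2S]$. A gadget remains planar when its poles are joined. It determines $G_1$ and $G_2$, since its middle edge is the only bridge that splits the inner vertices evenly. A \emph{random $S$-cell} is the parallel composition of an edge and two independent uniform $S$-gadgets.

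\subsection{Proof sketch for Theorem~\ref{thm:main}}\label{sec:sketch}

Give each edge $e$ a variable $y_e$, and let
\begin{equation}\label{eq:Phi}
\Phi_G(u,(y_e))=\sum_{I\subset E(G)}u^{\nu(I)}\prod_{e\in I}y_e\prod_{e\notin I}(1-y_e).
\end{equation}
For $F\subset E(G)$, let $\Phi_{G,F}$ be the polynomial obtained by setting $y_e=y$ for all $e\notin F$. We call the edges of $F$ \emph{free}. Knowing $T_G$ amounts to knowing $\Phi_{G,\emptyset}$. For a network $N$, write $\Phi_{N,\emptyset}=a_N+b_N$, where $b_N$ collects the sets $I$ that connect the poles. Up to a known factor, $N$ behaves like a single edge with \emph{weight}
\[
w_N=b_N/(a_N+b_N).
\]

The first step is to show that, modulo a prime, the weight of a random cell is nearly uniform. It is essential that the prime may be an arbitrarily large power of the size of the cell.

\begin{prop}\label{prop:equi}
Fix $A\ge16$ and let $S^{16}\le P\le S^A$, with $S$ large. For at least half of the primes $p\in[P,2P]$, the following holds for all but an $O(P^{-1/16})$ fraction of the pairs $(u,y)\in\F_p^2$. The weight of a random $S$-cell, evaluated at $(u,y)$, is within total variation distance $O(P^{-1/4})$ of uniform on $\F_p$.
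\end{prop}

Here an undefined weight counts as a value outside $\F_p$. We prove the proposition in Section~\ref{sec:equi}.

Now let $F$ be the set of edges of the core that carry at least two gadgets, and let $G_0$ be the graph left after two gadgets are removed from each such edge. By varying these gadgets, we turn the given circuit into one that computes $\Phi_{G_0,F}$ modulo $p$ at a noticeable fraction of all points. List decoding corrects it to a circuit that is right everywhere.

If all edges were free, we could now delete and contract edges to reach any planar graph that is small compared with $\tw(G_0)$. Grid minors are used in this way in \cite{CSH}. The next proposition, proved in Section~\ref{sec:tw}, provides the treewidth.

\begin{prop}\label{prop:tw}
There is $c>0$ such that $\p{\tw(\mathbf G_n)<n^c}=O(n^{-A})$ for every $A$, where $\mathbf G_n$ is uniform on $\cP_n$.
\end{prop}

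The difficulty is that the density of $F$ tends to zero, and we have no control over the other edges. We treat $y$ as a small parameter, so that only the shortest ways of linking a chosen set of free edges matter. We choose these edges along a subdivision of $H$ that admits no local shortening.

Let $W\subset G$ be a subdivision of a cubic graph. Call the paths of $W$ that replace edges its \emph{wires}. We say that $W$ is \emph{$R$-taut} in $G$ if every wire has at least $R$ edges and the following hold.
\begin{enumerate}
\item[(T1)] If vertices $x,x'$ lie on one wire and $d(x,x')\le R$, then the part of the wire between them is a geodesic.
\item[(T2)] If vertices $x,x'$ lie on different wires and $d(x,x')\le R$, then these wires have a common end, and both $x$ and $x'$ are within $d(x,x')$ of it along their wires.
\item[(T3)] If vertices $x_1,x_2,x_3$ lie on the three wires at a branch vertex, and the paths joining them to it have $\ell\le R$ edges in total, then every connected subgraph of $G$ containing $x_1,x_2,x_3$ has at least $\ell$ edges.
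\end{enumerate}

\begin{prop}\label{prop:taut}
There is a constant $C$ with the following property. Let $K$ be a connected planar graph with $|K|\le n$ and $\tw(K)\ge Ck^2R^6\log n$. Then $K$ contains an $R$-taut subdivision of every $H\in\cH_k$. Given $H$, $K$, $R$ and a largest grid minor of $K$, such a subdivision can be found in time $n^{O(1)}$.
\end{prop}

Say that $F$ is \emph{$\sigma$-dense} on $W$ if any $\sigma$ consecutive edges of a wire include an edge of $F$.

\begin{prop}\label{prop:extract}
Let $G$ be planar with $|G|\le n$, where $n$ is large. Let $W$ be an $R$-taut subdivision of $H\in\cH_k$ in $G$, where $R=10^5k^2\sigma^2$, and let $F$ be $\sigma$-dense on $W$. Given $W$, $F$, and oracles that evaluate $\Phi_{G,F}$ over $\F_p$ for $n^3$ primes $p$ with $12n^2<p\le n^{O(1)}$, one can compute $\Fl_H$ in time $n^{O(1)}$.
\end{prop}

These two propositions are deterministic, and are proved in Sections~\ref{sec:taut} and~\ref{sec:extract}. The subdivisions depend only on the core, whereas the gadgets fall on the edges of the core essentially independently. So $F$ is dense on all the subdivisions at once. We combine these steps in Section~\ref{sec:proofs}.

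\section{Preliminaries}

\subsection{The multivariate Tutte polynomial}

The polynomial \eqref{eq:Phi} is a normalization of the multivariate Tutte polynomial; see \cite{So} for background. It is multiplicative over blocks, and equals $1$ for a single edge. Comparing the definitions gives
\begin{equation}\label{eq:PhiT}
\Phi_{G,\emptyset}(u,y)=y^{\operatorname{rk}(G)}(1-y)^{\nu(G)}\,T_G\Big(\frac1y,\psi(y)\Big),\qquad\text{where }\psi(y)=\frac{1+(u-1)y}{1-y}.
\end{equation}
Expanding the products in \eqref{eq:Phi} gives
\begin{equation}\label{eq:flow}
\Phi_G=\sum_{Y\subset E(G)}\Fl_Y(u)\prod_{e\in Y}y_e .
\end{equation}
The flow polynomial is zero for a graph with a bridge, is monic otherwise, and is unchanged by subdividing edges.

If $G'$ is obtained from $G$ by replacing an edge $e$ with a network $N$ whose edge variables all equal $y$, then
\begin{equation}\label{eq:subst}
\Phi_{G'}=a_N\,\Phi_G|_{y_e=0}+b_N\,\Phi_G|_{y_e=1}=(a_N+b_N)\,\Phi_G|_{y_e=w_N}.
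\end{equation}
The quantities $b_N$ and $a_N+b_N$ are multiplicative under series composition, and $a_N$ and $a_N+ub_N$ are multiplicative under parallel composition. Thus weights multiply in series, and the ratios $\psi(w_N)=(a_N+ub_N)/a_N$ multiply in parallel. Simulating weights by networks in this way is the basic device of \cite{JVW}.

\subsection{The Boltzmann measure}

Gim\'enez and Noy \cite{GN} proved that $|\cP_n|$ and $|\cC_n|$ are both of order $n^{-7/2}\gamma^nn!$, for a constant $\gamma$. Give each $G\in\cP_n$ the mass $\mu(G)=\gamma^{-n}/n!$. Then $\mu$ is a finite measure on $\bigcup_n\cP_n$, and
\begin{equation}\label{eq:GN}
\mu(\cP_n)\asymp\mu(\cC_n)\asymp n^{-7/2}.
\end{equation}
So a bound under $\mu$ passes to the uniform law on $\cP_n$ or $\cC_n$ with the loss of a factor $O(n^{7/2})$.

\subsection{List decoding}

We use the polynomial reconstruction theorem of Sudan, Trevisan and Vadhan in the following form. It is obtained from their statement by selecting the correct oracle machine from the list, amplifying its success probability, and fixing its random bits.

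\begin{theorem}[\cite{STV}]\label{thm:STV}
There is a constant $C$ with the following property. Suppose that $f:\F_p^m\to\F_p$ agrees with a polynomial of total degree at most $D$ on at least a fraction $\varepsilon\ge C\sqrt{D/p}$ of all points. Then some circuit with $f$-gates, of size polynomial in $m$, $D$, $1/\varepsilon$ and $\log p$, computes that polynomial at every point.
\end{theorem}

\section{Treewidth and numbers of decorations}\label{sec:tw}

We deduce Proposition~\ref{prop:tw} from the following much weaker statement, which is proved in Appendix~\ref{app}. The deduction is a variant of the pendant subgraph argument of McDiarmid, Steger and Welsh \cite{MSW}.

\begin{lem}\label{lem:seed}
For every large integer $t$ there is $N\le t^{500}$ with $\mu\{G\in\cC_N:\tw(G)\ge t\}\ge t^{-500}$.
\end{lem}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:tw}}]
Let $c=1/3000$ and $t=\lceil n^c\rceil$, take $N$ from Lemma~\ref{lem:seed}, and let $\mathcal B=\{G\in\cP_n:\tw(G)<t\}$. Fix $j$, and build a graph in $\cP_{n+jN}$ as follows. Choose disjoint $N$-sets $U_1,\dots,U_j$. Put a connected planar graph of treewidth at least $t$ on each of them, and a member of $\mathcal B$ on the remaining $n$ vertices. Then join the least vertex of each $U_i$ to one of those $n$ vertices. Counted with multiplicity, the resulting graphs have mass at least $\mu(\mathcal B)(nt^{-500})^j$.

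The construction is determined by the resulting graph and the sets $U_i$. At most $jN$ vertices lie in blocks of treewidth at least $t$, and each $U_i$ is a side of a bridge, has $N$ vertices, and contains one of these vertices. A vertex lies in at most $2N$ such sides. Indeed, if it lies in two, then these two cover its component, which therefore has fewer than $2N$ bridges. Hence each graph is built at most $(2jN^2)^j$ times. Since $\mu$ is finite,
\[
\mu(\mathcal B)=O\big((t^{1500}/n)^j\big)=O(n^{-j/2}).
\]
As $j$ is arbitrary, the result follows from \eqref{eq:GN}.
\end{proof}

We next record the law of the decorations. For a set $\cD$ of decoration types, let $\kappa(\cD)$ be the sum over $\cD$ of $\gamma^{-i}/i!$, where $i$ is the number of inner vertices of the type.

\begin{lem}\label{lem:poisson}
Let $\cD_1,\dots,\cD_j$ be disjoint sets of types with at most $m$ inner vertices. Let $\mathbf G$ have law $\mu$ conditioned on $\tw(\mathbf G)\ge m+2$. Obtain $\mathbf G^\circ$ by deleting all decorations with types in $\bigcup_i\cD_i$ and relabelling in increasing order. Then $\mathbf G$ and $\mathbf G^\circ$ have the same core, up to this relabelling. Given $\mathbf G^\circ$, the number of decorations with type in $\cD_i$ on an edge $e$ of the core is Poisson with mean $\kappa(\cD_i)$, independently over all $e$ and $i$.
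\end{lem}

\begin{proof}
Adding or deleting such a decoration preserves planarity. It also preserves the family of indecomposable induced subgraphs with more than $m+2$ vertices, and hence the core. Fix $G^\circ$, and prescribe the number $n_{e,N}$ of decorations of each type $N$ on each edge $e$. A graph with these data is specified by a partition of its labels among $G^\circ$ and the decorations, in which decorations of one type on one edge are unordered. The total mass of these graphs is therefore
\[
\mu(G^\circ)\prod_{e,N}\frac{\kappa(\{N\})^{n_{e,N}}}{n_{e,N}!}.\qedhere
\]
\end{proof}

\section{Equidistribution of weights}\label{sec:equi}

We first show that the weight of a random connected planar graph, viewed as a rational function, has no likely value. The main input is a theorem of Merino, de Mier and Noy \cite{MMN}: the Tutte polynomial of a $2$-connected graph is irreducible over $\mathbb Z$.

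\begin{lem}\label{lem:anti}
Let $\mathbf G$ be uniform on $\cC_S$. For every $A$ we have $\p{w_{\mathbf G}=f}=O(S^{-A})$, uniformly in $f\in\mathbb Q(u,y)$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:tw} and \eqref{eq:GN}, we need only consider graphs $G$ with $\tw(G)\ge S^c$. Let $J$ be the block of $G$ containing the core, and let $e$ be the edge between the poles. Identifying the poles gives $G/e$ with an added loop, and the polynomial $\Phi$ of this multigraph is $a_G+ub_G$. By \eqref{eq:PhiT} and multiplicativity over blocks,
\[
1+(u-1)w_G=\frac{a_G+ub_G}{a_G+b_G}=(\xi-1)\,\eta\,\frac{T_{J/e}(\xi,\eta)}{T_J(\xi,\eta)},\qquad(\xi,\eta)=(1/y,\psi(y)).
\]
This change of variables is birational. The polynomial $T_J$ is irreducible and monic in $\xi$, and has larger degree in $\xi$ than $T_{J/e}$. So $T_{J/e}/T_J$ is in lowest terms, and $w_G$ determines $T_J$. It therefore determines the chromatic polynomial of $J$.

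Fix $j$, and apply Lemma~\ref{lem:poisson} with $\cD_i$ the set of paths between the poles with $i$ inner vertices, for $1\le i\le j$. Given $\mathbf G^\circ$ of treewidth at least $S^c$, the total numbers $n_1,\dots,n_j$ of these decorations are independent Poisson variables with means at least $\gamma^{-j}S^c$. Each path with $i$ inner vertices belongs to $J$. It multiplies the chromatic polynomial of $J$, evaluated at $1-z$, by
\[
(-1)^i(1+z+\dots+z^i).
\]
These factors are multiplicatively independent, since the $i$th vanishes at a primitive $(i+1)$th root of unity and the earlier ones do not. So at most one vector $(n_1,\dots,n_j)$ produces a given chromatic polynomial, and that vector has probability $O(S^{-cj/2})$. By \eqref{eq:GN}, the probability that $w_{\mathbf G}=f$ and $\tw(\mathbf G)\ge S^c$ is $O(S^{7/2-cj/2})$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:equi}}]
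Let $\mathbf G,\mathbf G'$ be independent and uniform on $\cC_S$, and let $\Delta=a_{\mathbf G}b_{\mathbf G'}-a_{\mathbf G'}b_{\mathbf G}$. This polynomial has total degree at most $12S$, and its coefficients have absolute value at most $2\cdot3^{6S}$. By Lemma~\ref{lem:anti}, it is the zero polynomial with probability $O(1/P)$. If it is not, then it vanishes identically modulo $p$ for an $O(S/P)$ fraction of the primes $p\in[P,2P]$. For each other prime it vanishes at an $O(S/P)$ fraction of the points of $\F_p^2$.

Thus the probability $\p{\Delta(u,y)=0\text{ in }\F_p}$, averaged over $p$, $u$ and $y$, is $O(S/P)=O(P^{-15/16})$. By Markov's inequality, for at least half of the primes, all but an $O(P^{-1/16})$ fraction of the pairs $(u,y)$ satisfy
\begin{equation}\label{eq:good}
\p{\Delta(u,y)=0\text{ in }\F_p}\le P^{-7/8},\qquad u,y\notin\{0,1\},\qquad\psi(y)\neq0 .
\end{equation}

Fix such $p,u,y$, and let $\pi(z)=\p{w_{\mathbf G}=z}$ for $z\in\F_p^*$. If the vectors $(a_{\mathbf G},b_{\mathbf G})$ and $(a_{\mathbf G'},b_{\mathbf G'})$ lie on one line through the origin, then $\Delta=0$. Hence $\sum_z\pi(z)^2\le P^{-7/8}$, and $w_{\mathbf G}$ is undefined, or takes any given value, with probability at most $P^{-7/16}$.

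A uniform gadget has weight $y^3w_{\mathbf G}w_{\mathbf G'}$. Put $Z=\psi(y^3w_{\mathbf G}w_{\mathbf G'})$ if this expression and both weights lie in $\F_p^*$, and put $Z=0$ otherwise. Then $\p{Z=0}=O(P^{-7/16})$. Let $\chi$ be a nontrivial character of $\F_p^*$, extended by $\chi(0)=0$, and let
\[
g(z)=\chi\big(1+(u-1)y^3z\big)\,\overline\chi\big(1-y^3z\big).
\]
The two linear factors have distinct nonzero roots. So Weil's bound \cite[Theorem 5.41]{LN}, for a character sum with at most three distinct roots, gives $|\sum_{z\ne0}g(z)\overline{\chi'}(z)|\le2\sqrt p$ for every character $\chi'$. Expanding $g$ in characters and using Parseval's identity, we get
\[
|\mathbb E\chi(Z)|=\Big|\sum_{z,z'}\pi(z)\pi(z')g(zz')\Big|
\le\frac{2\sqrt p}{p-1}\sum_{\chi'}\Big|\sum_z\pi(z)\chi'(z)\Big|^2
=2\sqrt p\sum_z\pi(z)^2\le3P^{-3/8}.
\]

If $Z'$ is an independent copy of $Z$, then $|\mathbb E\chi(ZZ')|\le9P^{-3/4}$ for every nontrivial $\chi$. By Cauchy--Schwarz and Parseval, the total variation distance between $ZZ'$ and a uniform element of $\F_p^*$ is
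\[
O(\sqrt p\,P^{-3/4})+O(P^{-7/16})=O(P^{-1/4}).
\]
When $ZZ'\ne0$, the cell $N$ made from the two gadgets has $a_N\ne0$ and $(a_N+ub_N)/a_N=\psi(y)ZZ'$. Since $\psi$ is an invertible M\"obius map, the result follows.
\end{proof}

\section{Taut subdivisions}\label{sec:taut}

In this section we prove Proposition~\ref{prop:taut}. One observation is used twice. If edge weights grow slowly with the distance from a set, then shortening a subgraph locally also lowers its weight, and a subgraph of small weight stays near the set. We first build a subdivision that is locally geodesic away from a few vertices, and then repair it near those vertices.

\begin{proof}[{\bf Proof of Proposition~\ref{prop:taut}}]
Put $R_0=10^5R^3$, $\theta=1+1/(10R_0^2)$ and $D=\lceil\log_\theta n\rceil$. Then $R_0\le D=O(R^6\log n)$.

\smallskip\noindent\emph{Step 1: separated sets.}
A planar graph of treewidth at least $6t$ has a $t\times t$ grid minor \cite{RST}. Suppose that a path joins two branch sets of this minor and meets no other. By planarity, the two grid vertices lie on a common face of the grid. It follows that in the central third of the grid, the distance in $K$ between two branch sets is at least the $\ell^\infty$ distance between their positions.

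Take a visibility representation of $H$ \cite{TT}. In it the vertices are disjoint horizontal segments, each edge is a vertical segment that joins the segments of its ends and meets no other horizontal segment, and all coordinates are integers of size $O(k)$. Stretch the picture horizontally by $4k$, extend each horizontal segment by $2k$ to the right, and shift the vertical segments right by distinct integers less than $2k$. The vertical segments are now disjoint too. Scale by $12D$ and place the picture in the central third of the grid, which is possible if $C$ is large.

For $v\in V(H)$, let $X_v$ be the union of the branch sets along the segment of $v$. For $e=vv'\in E(H)$, let $X_e$ be the union of the branch sets along the segment of $e$, together with those along the segments of $v$ and $v'$ within $2D$ columns of it. These sets are connected. Any two are at distance at least $8D$, unless they belong to an incident vertex and edge.

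\smallskip\noindent\emph{Step 2: rails and rungs.}
For a set $X$, let the \emph{$X$-weight} of an edge be $\theta^h$, where $h$ is the larger of the distances from its ends to $X$. The \emph{rail} $\Gamma_v$ is a path of least $X_v$-weight between fixed vertices in the two extreme branch sets of $X_v$. Its weight is less than $n$, so its vertices are at distance less than $D$ from $X_v$. Assign to each of them the column of a nearest point of $X_v$. Consecutive columns differ by at most $2D$, so $\Gamma_v$ passes within $D$ of $X_e$ for each edge $e$ at $v$.

The \emph{rung} $\Gamma_e$, for $e=vv'$, is a path of least $X_e$-weight from $\Gamma_v$ to $\Gamma_{v'}$. Its weight is at most $n+2D\theta^D<n^3$, so it stays within $3D$ of $X_e$. Hence any two of these paths are at distance at least $2D$, except for a rung and one of its two rails. Call the ends of the rungs \emph{nodes}. Trim each rail to the part between its first and last nodes. The union $W_0$ of the rungs and trimmed rails is a subdivision of $H$, and its nodes are at distance at least $2D$ from one another.

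Since $\theta^{2R_0}<1+1/R_0$, a path with $\ell\le R_0$ edges is lighter than any longer path with the same starting vertex. So if $x,x'\in V(W_0)$ and $d(x,x')\le R_0/2$, then one of the following holds.
\begin{enumerate}
\item[(a)] The two vertices lie on one rail or rung, which joins them by a geodesic.
\item[(b)] One lies on a rung and the other on a rail, which meet at a node $b$. The first is within $d(x,x')$ of $b$ along the rung, and hence the second is within $2d(x,x')$ of $b$ along the rail.
\end{enumerate}

Let $U=R_0/2$. The \emph{arms} at a node $b$ are the $j\in\{2,3\}$ paths of length $U$ in $W_0$ that start at $b$. They are geodesics. By (a) and (b), vertices $x,x'$ on different arms satisfy
\begin{equation}\label{eq:diverge}
d(x,x')\ge\big(d(x,b)+d(x',b)\big)/3 .
\end{equation}

\smallskip\noindent\emph{Step 3: repairs at a node.}
Fix a node $b$. A \emph{spider} is an abstract tree made of $j$ paths, its \emph{legs}, which start at a common centre, together with a homomorphism to $K$ that takes the ends of the legs to the ends of the arms. The homomorphism need not be injective, and $d(x,x')$ denotes the distance between images. Start with the spider formed by the arms, and make the following repairs for as long as possible. The last two apply only when $j=3$.
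\begin{enumerate}
\item[(R1)] Suppose that $x,x'$ lie on one leg, or anywhere if $j=2$, that $d(x,x')\le R$, and that the path between them has more than $d(x,x')$ edges. Replace this path by a geodesic.
\item[(R2)] Suppose that $x,x'$ lie on different legs, that $d(x,x')\le R$, and that the path from $x$ to the centre has more than $d(x,x')$ edges. Delete this path and join $x$ to $x'$ by a geodesic. The new centre is $x'$.
\item[(R3)] Suppose that $x_1,x_2,x_3$, one on each leg, span a subtree with at most $R$ edges, and that their images lie in a connected subgraph with fewer edges. Replace the subtree by three paths in that subgraph which start at a common vertex and have fewer edges in total.
\end{enumerate}

To bound the number of repairs, let $L=8R^2$. Give an edge the weight $1+h/L$, where $h$ is the larger of the distances from its ends to the union of the arms. A repair inserts $\ell\le R$ edges within distance $R$ of some vertex, and removes at least $\ell+1$ edges within distance $R+1$ of that vertex. So it lowers the total weight by at least $1-3R^2/L\ge1/2$. The initial weight is $jU$.

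Now consider any spider, and let $h_*$ be the largest distance from one of its vertices to the arms. Along the path between the ends of two legs, the nearest arm changes at some edge. By \eqref{eq:diverge}, one end of that edge is within $4h_*+2$ of $b$. The path thus has at least $2U-8h_*-4$ edges, and the spider has at least $jU-12h_*-6$. Its weight is therefore at least
\[
jU-12h_*-6+h_*^2/(2L)\ge jU-72L-6 .
\]
So there are at most $160L$ repairs.

Let $s_i=2R(i+1)$. We claim that after $i$ repairs each leg still ends with the part of its arm at distance at least $s_i$ from $b$, which we call its \emph{tail}, and that all other vertices are mapped within $s_i$ of $b$. This holds for $i=0$. Tails are geodesics, and by \eqref{eq:diverge} they are more than $R$ apart. So the vertices named in a repair cannot all lie on tails. They are therefore within $s_i+R$ of $b$, and the claim follows for $i+1$. At the end the claim holds with some radius $s$ satisfying $2R\le s\le2600R^3$. In particular $3(s+R)<U$.

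\smallskip\noindent\emph{Step 4: tautness.}
Replace the arms at each node by the final spider. This gives an abstract subdivision $W$ of $H$, with a homomorphism to $K$. Its wires have at least $R$ edges, because distinct nodes are far apart. Call the vertices of a spider that are not on its tails \emph{central}. Consider vertices $x,x'$ of $W$ with $d(x,x')\le R$.

Suppose that $x$ is central in the spider at $b$. Then $d(x',b)\le s+R$, so $x'$ is not central in another spider. If $x'$ is not central at all, then by (a) and (b) it is within $3(s+R)$ of $b$ in $W_0$. In either case $x'$ lies in the spider at $b$. As (R1) and (R2) do not apply, (T1) and (T2) hold for $x,x'$.

Suppose that neither vertex is central. They are joined in $W_0$ by a path with at most $3R$ edges, and this path contains no node because $s\ge2R$. So it is a geodesic, by (a), and it survives as part of a wire of $W$.

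Thus (T1) and (T2) hold. The case $d(x,x')=0$ shows that $W$ is embedded in $K$. Finally, (T3) holds because (R3) does not apply. The visibility representation can be found in polynomial time, and all other steps reduce to shortest path computations.
\end{proof}

\section{Extracting the flow polynomial}\label{sec:extract}

Throughout this section $G$, $W$, $H$, $F$, $\sigma$ and $R$ are as in Proposition~\ref{prop:extract}. We regard edges as segments of length one.

We begin by choosing a set $B\subset F$ of \emph{terminals}. Orient each wire and skip its first $10\sigma$ edges. While at least $12\sigma$ edges remain, let $z$ be the first remaining edge in $F$, and let $i<\sigma$ be the number of remaining edges before it. Make $z$ a terminal of \emph{radius} $r(z)=i+1/2$, and pass over the interval of $2r(z)$ edges centred at $z$. At most $22\sigma$ edges of each wire lie in no interval, so
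\begin{equation}\label{eq:slack}
\|W\|-\sum_{z\in B}2r(z)\le\beta,\qquad\text{where }\beta=33k\sigma .
\end{equation}
We measure distances from the midpoints of terminals. By (T1) and (T2), distinct terminals satisfy
\begin{equation}\label{eq:moat}
d(z,z')\ge r(z)+r(z'),\quad\text{with equality only if they are consecutive on a wire.}
\end{equation}

A \emph{cover} is a family of $2$-connected subgraphs of $G$ such that each member contains at least two terminals, and each terminal lies in exactly one member. Its \emph{length} is the sum of the numbers of edges of its members. The next lemma identifies the shortest covers. Its proof uses disjoint balls to bound length from below, as in the control zones of J\"unger and Pulleyblank \cite{JP}.

\begin{lem}\label{lem:rigid}
Every cover of length at most $\|W\|$ has length exactly $\|W\|$, and consists of a single subdivision of $H$.
\end{lem}

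\begin{proof}
Let $Y$ be the disjoint union of the members of the cover. Each terminal $z$ lies on a cycle of $Y$ through another terminal. By \eqref{eq:moat}, this cycle is longer than $2r(z)$. Let the \emph{arc} of $z$ be the subpath of this cycle of length $2r(z)$ centred at $z$. The orientation of $z$ gives the arc a front end and a back end.

By \eqref{eq:moat}, two arcs can meet only at a common end, and only if their terminals $z,z'$ are consecutive. Say that $z$ comes first. The common end cannot be the back end of the arc of $z$. If it were, the back endpoint of the edge $z$ would be within $r(z)+r(z')-1/2$ of $z'$, contrary to (T1). Likewise it cannot be the front end of the arc of $z'$. So the arcs form disjoint paths, each of which follows one wire in order.

Call an edge of $Y$ \emph{loose} if it lies in no arc, and call a terminal \emph{dirty} if its arc meets a loose edge. By \eqref{eq:slack} there are at most $\beta$ loose edges, and hence at most $4\beta$ dirty terminals. Let $\Lambda=\beta+2\sigma$. For each end of each wire, choose a \emph{cut terminal} on that wire, at distance between $2\Lambda$ and $R/4$ from the end and more than $\Lambda$ from every dirty terminal, where distances are measured along the wire. This is possible because consecutive terminals are less than $2\sigma$ apart and
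\[
R/4-2\Lambda>4\beta\cdot2\Lambda+(4\beta+1)\cdot2\sigma .
\]

Cut both $W$ and $Y$ at the midpoints of the cut terminals, and call the new ends \emph{stubs}. Then $W$ falls into \emph{pieces}: a tripod with three stubs at each branch vertex, and a path with two stubs in each wire. Assign each arc to the piece that contains its terminal. Assign the two halves of the arc of a cut terminal to the pieces on their respective sides.

We claim that no component of the cut graph $Y$ contains arcs from two pieces. Arcs that meet belong to the same piece. If two arcs are joined by a path of loose edges, then their terminals are dirty and at distance at most $\Lambda$. If these terminals lie on one wire, then by (T1) there is no cut terminal between them. Otherwise, by (T2), they lie in one tripod. This proves the claim. Every component contains an arc or half an arc, so the cut graph $Y$ is partitioned into parts $Y_Q$, one for each piece $Q$.

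The graph $Y$ has no bridge, so no component contains exactly one stub. Each piece has only two or three stubs, so they all lie in one component of $Y_Q$. If $Q$ is a tripod, then by (T3) every subtree of $Y_Q$ containing the three stubs is at least as long as $Q$. If $Q$ is a path, then the arcs in $Y_Q$ already have the same total length as $Q$.

Since $\|Y\|\le\|W\|$, every $Y_Q$ has the same length as $Q$. When $Q$ is a tripod, it follows that $Y_Q$ is a tree whose leaves are the three stubs. When $Q$ is a path, $Y_Q$ consists of arcs alone and joins the two stubs, so it is a path. Gluing the parts together shows that $Y$ is a subdivision of $H$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:extract}}]
Write
\[
\Phi_{G,B}=\sum_{I\subset B}\Phi_I(u,y)\prod_{e\in I}y_e,
\qquad
\Psi=\sum_{I\subset B}\Phi_I\,\Phi_\emptyset^{|I|}\prod_{e\in B\setminus I}(-\Phi_{\{e\}}).
\]
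We claim that for some positive integer $M$,
\begin{equation}\label{eq:lead}
\Psi(u,y)=M\Fl_H(u)\,y^{\|W\|-|B|}+\text{terms of higher order in }y .
\end{equation}

The argument is a cumulant expansion. View $\log\Phi_G$ as a formal power series in the edge variables, with coefficients in $\mathbb Q[u]$. A monomial with support $Y$ has the same coefficient in $\log\Phi_G$ as in $\log\Phi_Y$. By multiplicativity over blocks, this coefficient is zero unless $Y$ is $2$-connected. A connected graph of maximum degree three cannot be split into two or more edge-disjoint bridgeless subgraphs. So if $Y$ is a subdivision of $H$, then by \eqref{eq:flow} the coefficient of $\prod_{e\in Y}y_e$ in $\log\Phi_G$ is $\Fl_H(u)$.

For nonempty $I\subset B$, let $\lambda_I(u,y)$ be the coefficient of $\prod_{e\in I}y_e$ in $\log\Phi_{G,B}$. In particular $\lambda_{\{e\}}=\Phi_{\{e\}}/\Phi_\emptyset$. Working modulo $y_e^2$ for all $e\in B$, we have
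\[
\frac{\Phi_{G,B}}{\Phi_\emptyset}\prod_{e\in B}\big(1-\lambda_{\{e\}}y_e\big)=\exp\Big(\sum_{|I|\ge2}\lambda_I\prod_{e\in I}y_e\Big).
\]
Comparing the coefficients of $\prod_{e\in B}y_e$ gives
\[
\frac{\Psi}{\Phi_\emptyset^{|B|+1}}=\sum\ \prod_i\lambda_{I_i},
\]
where the sum is over partitions $\{I_i\}$ of $B$ into sets of size at least two.

Expand each $\lambda_{I_i}$ into monomials of $\log\Phi_G$. In each nonzero term of the resulting sum, the supports of the monomials form a cover. If this cover has length $\ell$, then the term has order at least $\ell-|B|$ in $y$, with equality exactly when all the monomials are squarefree. Now $\{W\}$ is a cover, and $\Phi_\emptyset=1$ at $y=0$. So Lemma~\ref{lem:rigid} gives \eqref{eq:lead}, with $M$ the number of shortest covers. Since $\Fl_H$ is monic, it can be read off from $\Psi$.

It remains to compute $\Psi$. Fix one of the primes $p$ and a point $(u,y)\in\F_p^2$. The oracle evaluates $\Phi_{G,B}$, and so yields $\Phi_\emptyset$ and all the $\Phi_{\{e\}}$. The expression
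\[
\prod_{e\in B}(\tau-\Phi_{\{e\}})\cdot\Phi_{G,B}\Big(u,y,\Big(\frac{\Phi_\emptyset}{\tau-\Phi_{\{e\}}}\Big)_{e\in B}\Big)
\]
is a polynomial in $\tau$ of degree at most $|B|\le3n$, and its value at $\tau=0$ is $\Psi(u,y)$. We interpolate it from $|B|+1$ values of $\tau$ at which no denominator vanishes. The degree of $\Psi$ in each variable is at most $12n^2<p$, so a second interpolation gives $\Psi$ modulo $p$. The coefficients of $\Psi$ have $O(n^2)$ bits, so the Chinese remainder theorem recovers them from $n^3$ primes.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Take $c$ from Proposition~\ref{prop:tw}, let $c_0=c/100$, and put
\[
k=\lfloor n^{c_0}\rfloor,\qquad\sigma=k^3,\qquad R=10^5k^2\sigma^2,\qquad S=\lfloor k^{1/15}\rfloor,\qquad P=n^{16(A+2)}.
\]
Then $k^2R^6\log n=o(n^c)$. Consider a planar graph $G$ whose core $K$ has at most $n$ vertices and treewidth at least $n^c$. Proposition~\ref{prop:taut} gives an $R$-taut subdivision $W_H\subset K$ of each $H\in\cH_k$. We make all choices, including that of the grid minor, depend only on $K$ and the order of its labels. By Fact~\ref{fact:atoms}, $W_H$ is also $R$-taut in every subgraph of $G$ that contains $K$. Let $F$ be the set of edges of $K$ that carry at least two $S$-gadgets. Call $G$ \emph{good} if it has such a core and $F$ is $\sigma$-dense on every $W_H$.

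We first show that almost all graphs are good. The set $\cD$ of $S$-gadgets has $\kappa(\cD)=\mu(\cC_S)^2\asymp S^{-7}$. In the setting of Lemma~\ref{lem:poisson}, and given $\mathbf G^\circ$, the edges of the core therefore belong to $F$ independently, each with probability at least $\kappa(\cD)^2/3\ge1/k$. A given path with $\sigma$ edges misses $F$ with probability at most $e^{-k^2}$. We have $|\cH_k|\le k^{3k+1}$, and each $W_H$ has at most $3n$ paths to be checked. By a union bound, \eqref{eq:GN} and Proposition~\ref{prop:tw}, all but $o(n^{-A})|\cP_n|$ graphs in $\cP_n$ are good.

In a good graph, select on each edge of $F$ the two gadgets with the smallest least labels. Replacing the selected gadgets by other gadgets on the same vertex sets changes neither $K$ nor $F$ nor the selected vertex sets. So the good graphs in $\cP_n$ are partitioned into classes, each a copy of $\cD^{2|F|}$. On some class, the given circuit is correct for at least a fraction $n^{-A}/2$ of the graphs. Fix this class, and let $G_0$ be the graph left when the selected gadgets are deleted. A uniform member of the class is obtained from $G_0$ by replacing the edges of $F$ with independent random $S$-cells.

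Let $p\in[P,2P]$ be one of the primes given by Proposition~\ref{prop:equi}. We build a random table. For each $e\in F$ and each $(u,y,w)\in\F_p^3$, it holds an independent cell $N$, conditioned to have weight $w$ at $(u,y)$, together with the value of $a_N+b_N$ at $(u,y)$. If no cell has this weight, the entry is arbitrary. The table has size $n^{O(1)}$.

Given $(u,y,(w_e)_{e\in F})$, look up a cell for each $e\in F$, assemble the corresponding graph $G\in\cP_n$, and apply the given circuit. Convert the answer to a value of $\Phi_{G,\emptyset}(u,y)$ using \eqref{eq:PhiT}, and divide by the product of the stored values. By \eqref{eq:subst}, the result is $\Phi_{G_0,F}(u,y,(w_e))$, provided that the circuit is correct on $G$, that $y\notin\{0,1\}$, and that no arbitrary entry was used.

Let the input be uniform. For each non-exceptional $(u,y)$, Proposition~\ref{prop:equi} lets us couple $(w_e)_{e\in F}$ with the weights of independent random cells so that they agree except with probability $O(nP^{-1/4})$. Hence the procedure succeeds with probability at least
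\[
n^{-A}/2-O(P^{-1/16})-O(nP^{-1/4})\ge n^{-A}/4 .
\]
Fix a table that achieves this. The polynomial $\Phi_{G_0,F}$ has at most $3n+2$ variables and total degree at most $6n$, and $\sqrt{n/p}=o(n^{-A})$. So Theorem~\ref{thm:STV} gives a circuit of size $n^{O(1)}s$ that evaluates $\Phi_{G_0,F}$ at every point over $\F_p$.

Do this for $n^3$ primes, and hard-wire $G_0$, $F$, $K$ and the grid minor. Given $H\in\cH_k$, compute $W_H$ by Proposition~\ref{prop:taut}, and then compute $\Fl_H$ by Proposition~\ref{prop:extract}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:equiv}}]
Clearly (ii) implies (i). Counting the edge sets of given size and rank is a problem in $\sP$, so (iii) implies (ii).

Suppose that (i) holds. By Theorem~\ref{thm:main}, applied with $n=\lceil k^{1/c_0}\rceil$, circuits of size $k^{O(1)}$ compute $\Fl_H$ on $\cH_k$. The number of proper $3$-edge-colourings of a cubic graph $H$ is $\Fl_H(4)$. This number is multiplicative over components and is zero if there is a bridge, and a connected bridgeless cubic graph is $2$-connected. So circuits of polynomial size count the $3$-edge-colourings of all simple cubic planar graphs. Cai, Guo and Williams \cite{CGW} proved that this problem is $\sP$-hard under polynomial-time Turing reductions, and (iii) follows.
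\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:alg}}]
For each $n$, fix the random bits of the algorithm so as to maximize its success probability. This gives statement (i) of Theorem~\ref{thm:equiv}. By (iii), every problem in $\mathrm{NP}$ has circuits of polynomial size, and the collapse follows from the theorem of Karp and Lipton \cite{KL}.
\end{proof}

\appendix
\section{The remaining treewidth estimate}\label{app}

Here we prove Lemma~\ref{lem:seed}. Like Chapuy, Fusy, Gim\'enez and Noy \cite{CFGN} in their work on the diameter, we start from planar maps with a weight on vertices and pass to graphs through their $3$-connected components. The absence of short separating cycles in large uniform quadrangulations was proved in \cite{LGP,Mi}, and sharp estimates for the infinite quadrangulation appear in \cite{LGL}. We need only a crude estimate, but we need it for weighted maps. As in \cite{Mi}, we examine how such a cycle meets the associated labelled tree.

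Fix $x>0$, and give a rooted planar map $M$ the weight $x^{|M|}$. Constants below may depend on $x$. A map with $m$ edges corresponds to a bicoloured quadrangulation $Q$ with a marked edge. The black vertices of $Q$ are the vertices of $M$, and the faces of $Q$ are the edges of $M$.

A \emph{labelled tree} is a rooted plane tree with integer labels that vanish at the root and change by at most one along each edge. Its vertices are coloured black and white according to the parity of their labels, in either of the two possible ways, and each black vertex has weight $x$. Schaeffer's bijection \cite[Theorem 2.2]{CFGN} takes $Q$, with a marked vertex $v_0$, to a labelled tree on the other vertices. The tree has one edge drawn inside each face of $Q$. The bijection preserves colours, the labels are the distances from $v_0$ up to a shift, and the degree of $v_0$ is the number of corners with minimal label.

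The generating functions of trees with a black root and with a white root, counted by edges, satisfy
\[
f=x+zf(f+2g),\qquad g=1+zg(g+2f).
\]
By the Drmota--Lalley--Woods theorem \cite[Section VII.6]{FS}, there is $\rho>0$ such that the coefficients of $z^m$ in both series have order $\rho^{-m}m^{-3/2}$. Hence the maps with $m$ edges have total weight of order $\rho^{-m}m^{-5/2}$.

\begin{lem}\label{lem:low}
For all large $t$ and all $m\ge1$, the trees with $m$ edges and no label below $-t$ have total weight $O(t^{13}\rho^{-m}m^{-5/2})$.
\end{lem}

\begin{proof}
Let $\omega$ be this weight, and let $s=t^5$. By \cite[Theorem 3.4]{CFGN}, a weighted random quadrangulation with $s$ faces has diameter $s^{1/4+o(1)}$ in probability. Its diameter is at most two more than twice the range of the labels in its tree. By symmetry under negating labels, for either colour of the root, the trees with $s$ edges and some label below $-t$ have weight of order $\rho^{-s}s^{-3/2}$.

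Glue such a tree at its root to a tree counted by $\omega$ with the same root colour, and re-root the result at any corner. All corners with minimal label lie in the part with $s$ edges, so there are at most $2s$ possible positions for the original root. Therefore
\[
\omega\cdot\rho^{-s}s^{-3/2}\cdot m=O\big(s\rho^{-m-s}m^{-3/2}\big),
\]
and $s^{5/2}\le t^{13}$.
\end{proof}

\begin{lem}\label{lem:maps}
Let $m=t^{62}$. As $t\to\infty$, the maps with $m$ edges and treewidth less than $t$ have total weight $o(\rho^{-m}m^{-5/2})$.
\end{lem}

\begin{proof}
We first bound degrees. Given a tree, attach leaves with a new minimal label at a nonempty set of its corners of minimal label. This operation is injective, and $f(\rho)+g(\rho)<\infty$. So the trees with $m$ edges and more than $t$ corners of minimal label have weight $O(\rho^{-m}(1+\rho\min(1,x))^{-t})$. We may thus assume that all degrees in $Q$ are at most $t$.

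Suppose that $\tw(M)<t$. Then there is a set $X$ of at most $t$ vertices such that each component of $M-X$ is incident with at most $m/2$ edges. So the edges of $M$ can be split into two classes, each of size at least $m/4$, that share only vertices of $X$. Regard these as classes of faces of $Q$.

Every edge of $Q$ between the two classes has its black end in $X$. So there are at most $t^2$ such edges, and they decompose into at most $t^2/2$ cycles, each of length at most $2t$. The symmetric difference of the smaller sides of these cycles is one of the two classes. Hence one of the cycles, say $\Gamma$, has at least $m/(2t^2)$ faces on each side.

Mark a vertex of $\Gamma$, consider the associated tree, and let $m'=m/(4t^3)$. Suppose that at every other vertex of $\Gamma$, some branch of the tree has more than $m-m'$ edges. Then more than $m-2tm'$ edges belong to all of these large branches. These edges lie on one side of $\Gamma$, which contradicts the choice of $\Gamma$. So at some vertex of $\Gamma$, every branch has at most $m-m'$ edges. The branches there can be split into two consecutive groups with at least $m'$ edges each.

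This vertex is within distance $t$ of the marked vertex, so each group forms a tree as in Lemma~\ref{lem:low}. The two trees and the position of the root determine $M$. The weight of the maps in question is therefore at most a constant times
\[
m\,t^{26}\rho^{-m}\sum_{m'\le i\le m-m'}\big(i(m-i)\big)^{-5/2}=O\big(t^{61/2}m^{-1/2}\big)\rho^{-m}m^{-5/2}.\qedhere
\]
\end{proof}

Let $r(x)$ be the radius of convergence in $z$ of $\sum_Kx^{|K|}z^{\|K\|}$, where the sum is over rooted $3$-connected planar maps. Let $C^\bullet(z)$ be the exponential generating function of vertex-rooted connected planar graphs. Let $D(x)$ be that of the networks, counted by inner vertices, that can replace an edge in a $2$-connected planar graph. We use the following results of Bender, Gao and Wormald \cite{BGW} and Gim\'enez and Noy \cite[Sections 2 and 4]{GN}. With $x_0=C^\bullet(1/\gamma)$, we have $D(x_0)=r(x_0)$. Moreover $C^\bullet$ and $D$ have finite left derivatives at $1/\gamma$ and $x_0$, respectively.

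\begin{proof}[{\bf Proof of Lemma~\ref{lem:seed}}]
Take $x=x_0$ and $m=t^{62}$. Let $\mathcal K$ be the set of rooted $3$-connected planar maps with at most $m$ edges and treewidth at least $t$.

The maps with a distinguished rooted $3$-connected component $K$ are obtained by replacing each edge of $K$ with a plane network, and then inserting a rooted map in each corner; see \cite[Section 2.2]{CFGN}. Their generating function by edges thus has the form $x^{|K|}Z(z)^{\|K\|}$, for a series $Z$ with nonnegative coefficients that does not depend on $K$. A map with $i$ edges has $O(i)$ rooted $3$-connected components, so the sum over all $K$ converges for $z<\rho$. Hence $Z(\rho)\le r(x_0)$.

A map of treewidth at least $t\ge3$ has a $3$-connected component of treewidth at least $t$, and a map with $m$ edges has at most $2m$ rootings. So Lemma~\ref{lem:maps} gives
\begin{equation}\label{eq:3conn}
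\sum_{K\in\mathcal K}x_0^{|K|}r(x_0)^{\|K\|}\ge\sum_{K\in\mathcal K}x_0^{|K|}Z(\rho)^{\|K\|}=\Omega(m^{-7/2}).
\end{equation}

Now replace each edge of $K\in\mathcal K$ with a labelled network, and attach a rooted connected planar graph at each vertex. This construction has exponential generating function $C^\bullet(z)^{|K|}D(C^\bullet(z))^{\|K\|}$. It produces connected planar graphs that have $K$ as a $3$-connected component, and hence have treewidth at least $t$. Each graph in $\cC_N$ is produced $O(N)$ times in all.

Take $z=(1-1/m)/\gamma$. Then $C^\bullet(z)=x_0-O(1/m)$ and $D(C^\bullet(z))=r(x_0)-O(1/m)$. Since $|K|\le\|K\|\le m$, it follows from \eqref{eq:3conn} that
\[
\sum_NN(1-1/m)^N\,\mu\{G\in\cC_N:\tw(G)\ge t\}=\Omega(m^{-7/2}).
\]
By \eqref{eq:GN}, the terms with $N>m^2$ contribute $O(e^{-m})$. So for some $N\le m^2$, the mass in question is at least $m^{-8}\ge t^{-500}$.
\end{proof}

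\end{document}
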